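\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\He}{\mathbb H}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ch}{C_{\mathrm{hom}}}

\title[End-point maximizers in periodic media]{Maximizers for end-point Sobolev and Gagliardo--Nirenberg inequalities in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the end-point Sobolev and Gagliardo--Nirenberg inequalities have maximizers for periodic Schr\"odinger operators and on periodic graphs. This settles the existence problem for the critical Sobolev inequality on $\Z^N$, and it gives ground states at the threshold mass for the mass-critical NLS in these media. We also exhibit a Cayley graph of the Heisenberg group on which there is no maximizer.
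\end{abstract}

\maketitle

Throughout the paper $N\geq 1$, $2<q<\infty$ and
$$\theta=N\Big(\frac12-\frac1q\Big)\leq 1 .$$
Functions are real valued, and $K$ denotes a constant which may change from line to line.

\begin{definition}
A \emph{periodic medium} is a space $X$ with an action $x\mapsto x+\ga$ of $\Z^N$, an energy $\E$ and norms $\|\cdot\|_s$, of one of the following types.
\begin{itemize}
\item[(S)] $X=\R^N$ with Lebesgue measure, $\Z^N$ acts by the translations of a lattice, and $V\in L^\infty$ is periodic and not constant. If $E_0=\inf\sigma(-\Delta+V)$ and $\phi>0$ is the periodic solution of $(-\Delta+V)\phi=E_0\phi$, then
$$\E(u)=\int|\nabla u|^2+(V-E_0)u^2=\int\phi^2|\nabla(u/\phi)|^2 .$$
The last expression is the definition when $u\notin L^2$.
\item[(M)] $N\geq2$ and $X$ is a connected, locally finite metric graph on which $\Z^N$ acts freely by isometries with compact quotient. The norms refer to arclength and $\E(u)=\int|u'|^2$.
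\item[(D)] $X$ is the vertex set of a connected, locally finite graph on which $\Z^N$ acts freely with finite quotient. Vertices and edges carry positive periodic weights $m_x$ and $c_{xy}$, and
$$\|u\|_s^s=\sum_x m_x|u(x)|^s,\qquad \E(u)=\sum_{\text{edges }xy}c_{xy}|u(x)-u(y)|^2 .$$
\end{itemize}
\end{definition}

\begin{definition}
If $\theta<1$, let $\D$ be the space of $u\in L^2$ with $\E(u)<\infty$, normed by $(\E(u)+\|u\|_2^2)^{1/2}$. If $\theta=1$, let $\D$ be the space of $u\in L^q$ with $\E(u)<\infty$, normed by $\E(u)^{1/2}$. We put
\begin{equation}\label{GN}
C=\sup_{0\neq u\in\D}\frac{\|u\|_q}{\E(u)^{\theta/2}\|u\|_2^{1-\theta}},
\end{equation}
where the factor $\|u\|_2^{1-\theta}$ is absent for $\theta=1$. A \emph{maximizer} is a function which attains $C$. A \emph{maximizing sequence} is a sequence with $\E(u_n)=1$ along which the quotient tends to $C$. We denote by $C_0$ the best constant in the Euclidean inequality $\|U\|_q\leq C_0\|\nabla U\|_2^\theta\|U\|_2^{1-\theta}$ on $\R^N$.
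\end{definition}

The three types can be written in one way:
$$\E=\int_Xw|\nabla v|^2dx,\qquad \|u\|_2=\|v\|_{L^2(\mu)},\qquad \|u\|_q=\|v\|_{L^q(\nu)} .$$
In (S) we take $v=u/\phi$, $w=\phi^2$, $d\mu=\phi^2dx$ and $d\nu=\phi^qdx$. In (M) we take $v=u$, $w=1$ and $\mu=\nu=dx$. In (D) we replace $X$ by the metric graph in which the edge $xy$ has length $1/c_{xy}$, and we take $w=1$ and $\mu=\nu=\sum m_x\delta_x$. This does not change $C$, because the piecewise linear extension of a function on the vertices has the least energy. In the proofs we work with $v$, and we write $\E(v)$, $\|v\|_2$, $\|v\|_q$ for these three quantities.

\begin{definition}
Fix a bounded fundamental domain $Y\subset X$. \emph{Harmonic coordinates} are a map $\Phi:X\to\R^N$ with $\Phi(x+\ga)=\Phi(x)+\ga$ and
\begin{equation}\label{harm}
\int_Yw\,\nabla\Phi^i\cdot\nabla\chi\,dx=0\qquad\text{for all periodic }\chi\in H^1_{\rm loc}.
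\end{equation}
We set $g^{ij}=w\nabla\Phi^i\cdot\nabla\Phi^j$ and $A^{ij}=\int_Yg^{ij}dx$. The \emph{homogenized constant} is
$$\Ch=C_0\,\nu(Y)^{1/q}\,\mu(Y)^{-(1-\theta)/2}\,(\det A)^{-\theta/(2N)} .$$
\end{definition}

The map $\Phi$ is obtained by minimizing the energy on $Y$. It is linear on each edge of a graph, and of class $C^1$ in case (S). The matrix $A$ is positive definite because $X$ is connected. A linear change of variables shows that $\Ch$ is the best constant in
\begin{equation}\label{hom}
\Big(\nu(Y)\int_{\R^N}|U|^q\Big)^{1/q}\leq \Ch\Big(\int_{\R^N}A\nabla U\cdot\nabla U\Big)^{\theta/2}\Big(\mu(Y)\int_{\R^N}U^2\Big)^{(1-\theta)/2}.
\end{equation}
The exponent $\theta$ in \eqref{GN} is an end-point. Along functions which spread out, the quotient tends to that of \eqref{hom}, and with a larger exponent it would be unbounded. Our main result says that maximizing sequences nevertheless do not spread.

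\begin{thm}\label{main}
For every periodic medium, $\Ch<C<\infty$ and there is a maximizer for \eqref{GN}. Moreover, for every maximizing sequence $u_n$ there are $\ga_n\in\Z^N$ such that a subsequence of $u_n(\cdot+\ga_n)$ converges in $\D$.
\end{thm}

\begin{cor}\label{threshold}
Let $q=2+4/N$, $M_*=(q/(2C^q))^{N/2}$ and
$$e(M)=\inf\Big\{\tfrac12\E(u)-\tfrac1q\|u\|_q^q:\ u\in\D,\ \|u\|_2^2=M\Big\}.$$
Then $e(M)=0$ for $M\leq M_*$ and $e(M)<0$ for $M>M_*$. The infimum is not attained for $0<M<M_*$, and it is attained for $M=M_*$. The threshold $M_*$ is strictly smaller than the homogenized critical mass $(q/(2\Ch^q))^{N/2}$.
\end{cor}

The compactness in Theorem \ref{main} comes from the following principle of Fanelli, Vega and Visciglia \cite[Proposition 0.1 of the preprint version]{FVV}, which they devised for Fourier restriction and which rests on \cite{BL,L}.

\begin{prop}\label{FVV}
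Let $\HH$ be a Hilbert space, $2<q<\infty$, and let $T:\HH\to L^q(\nu)$ be bounded and not zero. Suppose that $\|h_n\|_\HH=1$, $\|Th_n\|_q\to\|T\|$, $h_n\rightharpoonup h\neq0$ and $Th_n\to Th$ $\nu$-a.e. Then $h_n\to h$ in $\HH$.
\end{prop}

\begin{remark}
In \cite{FVV} the weak limit is made non-zero by interpolation and a translation, which is possible away from the end-point. At the end-point we need a strict inequality instead, in the manner of \cite{BN} and \cite{FLS}. The new point is that $C>\Ch$ always holds. The pull-back by $\Phi$ of a maximizer of \eqref{hom} reproduces $\Ch$ up to an error of infinite order, and it is too far from being a critical point for this value to be optimal. Harmonic coordinates are a classical tool, see \cite{JKO,KS}. A related sign property in linear homogenization is that of the Burnett coefficients \cite{COV}.
\end{remark}

\begin{remark}
On the square metric grid, Adami, Dovetta, Serra and Tilli \cite{ADST} proved that ground states exist at the threshold mass for $4<q<6$, and left the case $q=4$ open; see also \cite{D}. On $\Z^N$, Weinstein \cite{W2} established the threshold for $q\geq2+4/N$, and non-end-point maximizers are studied in \cite{SRK}. For periodic potentials, Ilan and Weinstein \cite{IW} constructed solitons near the band edge, whose mass tends to the homogenized critical mass, and they showed in effect that $\Ch>C_0$. Corollary \ref{threshold} covers the end-point in all three settings. We know of no earlier proof in any of them. We do not identify the maximizers, and we do not treat metric graphs with $N=1$.
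\end{remark}

Hua and Li \cite{HL} proved that the inequality $\|u\|_q\leq S\|Du\|_p$ on $\Z^N$ has maximizers for $q>Np/(N-p)$, and left the critical exponent open. Here $D_ju(x)=u(x+e_j)-u(x)$ and $\|Du\|_p^p=\sum_j\|D_ju\|_p^p$. Theorem \ref{main} answers this for $p=2$, and the same ideas work for the other exponents.

\begin{thm}\label{pthm}
Let $1<p<N$ and $q=Np/(N-p)$. The supremum of $\|u\|_q/\|Du\|_p$ over all $0\neq u\in\ell^q(\Z^N)$ with $Du\in\ell^p$ is attained.
\end{thm}

The same question can be asked on any group of polynomial growth, where the critical Sobolev inequality holds \cite{VSC}. Theorem \ref{main} gives a positive answer, for $p=2$, on every Cayley graph of a virtually abelian group of rank at least three. In general the answer is negative. Let $\He=\R^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy'),$$
and let $\Gamma=\Z^3\subset\He$. This group has growth of degree $4$, so its critical exponent is $4$. Put $a=(1,0,0)$, $b=(0,1,0)$, $c=(0,0,1)$ and $D_su(\ga)=u(\ga s)-u(\ga)$. The Cayley graph with generators $a,b,c,c^2,\dots,c^k$ has the energy
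$$\E_k(u)=\|D_au\|_2^2+\|D_bu\|_2^2+\sum_{j=1}^k\|D_{c^j}u\|_2^2 .$$

\begin{thm}\label{heis}
For all large $k$, the supremum
$$S_k=\sup\{\|u\|_4^2/\E_k(u):\ 0\neq u\in\ell^4(\Gamma),\ \E_k(u)<\infty\}$$
is not attained.
\end{thm}

\section{Proof of Theorem \ref{heis}}

In this section $K$ does not depend on $k$ or $u$. Let
$$\E_\He(U)=\int_\He|\partial_xU|^2+|(\partial_y+x\partial_z)U|^2,$$
and let $S<\infty$ be the best constant in the Folland--Stein inequality $\|U\|_4^2\leq S\,\E_\He(U)$ \cite{FS}. Testing with $u=U(\ep x,\ep y,\ep^2z)$, where $U\in C_c^\infty$ and $\ep\to0$, shows that $S_k\geq S$.

The group algebra $\R\Gamma$ acts on functions by right translations. We write $\alpha=a-1=D_a$ and $\beta=b-1=D_b$. Let $L_k$ be the operator associated with $\E_k$; in particular $L_0=\alpha^*\alpha+\beta^*\beta$.

\medskip
\noindent{\bf First step}: \emph{an interpolation operator.}

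Let $\eta=h(x)h(y)h(z)$ with $h(t)=(1-|t|)_+$, and put
$$Iu(g)=\sum_{\ga\in\Gamma}u(\ga)\,\eta(\ga^{-1}g).$$
For $\ga=(l,m,n)$ we have $\ga^{-1}g=(x-l,\,y-m,\,z-n+lm-ly)$. Hence $I$ reproduces the functions $1$, $x$ and $y$. We claim that
\begin{equation}\label{interp}
\E_\He(Iu)\leq\E_0(u)+K\big(\|L_0u\|_2^2+\|D_cu\|_2^2\big).
\end{equation}
By truncation we may assume that $u$ has finite support.

Since $I1=1$, we can write $\E_\He(Iu)=\sum_\ga r(\ga)\|D_\ga u\|_2^2$ with $r$ finitely supported. Computing in the same way the energy of $\xi_1x+\xi_2y$ on a fundamental domain gives
\begin{equation}\label{moment}
\sum_{\ga=(l,m,n)}r(\ga)(\xi_1l+\xi_2m)^2=|\xi|^2\qquad(\xi\in\R^2).
\end{equation}
Thus $\E_\He(Iu)-\E_0(u)=\langle u,Pu\rangle$, where
$$P=\sum_\ga r(\ga)(1-\ga)(1-\ga^{-1})-L_0 .$$

Let $J$ be the augmentation ideal of $\R\Gamma$. We have $\ga-1\equiv l\alpha+m\beta$ modulo $J^2$, so \eqref{moment} gives $P\in J^3$. The automorphism $\sigma(x,y,z)=(-x,-y,z)$ preserves $\eta$, $\E_\He$ and $L_0$, and therefore $\sigma P=P$. On the other hand $\sigma$ acts as $-1$ on $J/J^2$, hence also on $J^3/J^4$. It follows that $P\in J^4$.

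Every element of $J^2$ is a combination of $\alpha^2,\alpha\beta,\beta\alpha,\beta^2$ with left coefficients in $\R\Gamma$. Therefore $|\langle u,Pu\rangle|\leq KR$, where
$$R=\|\alpha^2u\|_2^2+\|\alpha\beta u\|_2^2+\|\beta\alpha u\|_2^2+\|\beta^2u\|_2^2 .$$
To estimate $R$, note that $\|\alpha^2u\|_2=\|\alpha^*\alpha u\|_2$. Moreover all commutators lie in $(c-1)\R\Gamma$, and $c$ is central, so
$$\beta^*\alpha^*\alpha\beta-\alpha^*\alpha\beta^*\beta=\big([\beta^*,\alpha^*]\alpha+\alpha^*[\beta^*,\alpha]\big)\beta\in(c-1)J^2 .$$
This gives $\|\alpha\beta u\|_2^2\leq\langle\alpha^*\alpha u,\beta^*\beta u\rangle+K\|D_cu\|_2R^{1/2}$. Adding the same relations with $\alpha$ and $\beta$ exchanged, we get
$$R\leq\|L_0u\|_2^2+K\|D_cu\|_2R^{1/2},$$
and \eqref{interp} follows.

\medskip
\noindent{\bf Second step}: \emph{estimates for a maximizer.}

Suppose that $u$ is a maximizer. We may assume $u\geq0$ and $\|u\|_4=1$. Then $\E_k(u)=1/S_k\leq1/S$ and $L_ku=u^3/S_k$. Put
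$$T=\sum u^6,\qquad \delta=\|D_cu\|_2^2 .$$
We have $\delta>0$, because $u$ vanishes at infinity. Since $c$ is central, $\langle L_0u,D_{c^j}^*D_{c^j}u\rangle=\E_0(D_{c^j}u)\geq0$. Hence
\begin{equation}\label{L0}
\|L_0u\|_2^2\leq\|L_ku\|_2^2\leq KT .
\end{equation}

Next we show that
\begin{equation}\label{LW}
T\leq K\delta .
\end{equation}
For $s\in\{a,b,c\}$ let $f_s(\ga)=\sum_{j\in\Z}|D_s(u^4)(\ga s^j)|$, so that $u^4\leq f_s$. The functions $f_a$, $f_b$, $f_c$ depend only on $(y,z)$, $(x,z-xy)$, $(x,y)$ respectively. Applying the Cauchy--Schwarz inequality first in $z$ and then in $(x,y)$, we obtain
$$T\leq\sum(f_af_bf_c)^{1/2}\leq\prod_s\|D_s(u^4)\|_1^{1/2}\leq KT^{3/4}\prod_s\|D_su\|_2^{1/2}.$$
Since $\E_0(u)\leq1/S$, this gives \eqref{LW}.

Finally we compare the norms of $u$ and $Iu$. The value $Iu(g)$ is an average of $u$ over a set $\ga B$, where $B$ is a fixed ball of the Cayley graph with generators $a,b$. Also $\int I(u^4)=\sum u^4=1$. By Taylor's formula,
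$$1-\|Iu\|_4^4=\int I(u^4)-(Iu)^4\leq K\sum_\ga\big(\max_{\ga B}u\big)^2\big(\operatorname*{osc}_{\ga B}u\big)^2 .$$
Choose in $\ga B$ the edge with the largest increment of $u$. The oscillation is at most $K$ times this increment. As $u\geq0$, the maximum is at most $K$ times the larger value of $u$ on this edge. Using \eqref{L0}, we conclude that
\begin{equation}\label{quartic}
1-\|Iu\|_4^4\leq K\sum_{s\in\{a,b\}}\sum_\ga D_s(u^3)\,D_su=K\langle u^3,L_0u\rangle\leq KT .
\end{equation}

\medskip
\noindent{\bf Third step}: \emph{the contradiction.}

Summing $\delta\leq2\|D_{c^j}u\|_2^2+2\|D_{c^{j+1}}u\|_2^2$ over $1\leq j<k$ gives $\E_0(u)\leq1/S-(k-1)\delta/4$. By \eqref{interp}, \eqref{L0} and \eqref{LW},
$$\|Iu\|_4^2\leq S\,\E_\He(Iu)\leq1-\Big(\frac{S(k-1)}4-K\Big)\delta .$$
For large $k$ the right-hand side is at most $1$, so it also bounds $\|Iu\|_4^4$. But \eqref{quartic} and \eqref{LW} give $\|Iu\|_4^4\geq1-K\delta$. Since $\delta>0$, this is impossible for large $k$. \hfill$\Box$

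\section{Proof of Proposition \ref{FVV} and Theorem \ref{main}}

\noindent{\bf Proof of Proposition \ref{FVV}.} We recall the argument. Let $t=\|h\|_\HH^2\in(0,1]$. Weak convergence gives $\|h_n-h\|_\HH^2\to1-t$. By the Br\'ezis--Lieb lemma \cite{BL},
$$\|T\|^q=\|Th\|_q^q+\lim_n\|T(h_n-h)\|_q^q\leq\|T\|^q\big(t^{q/2}+(1-t)^{q/2}\big).$$
Since $q>2$, this forces $t=1$. \hfill$\Box$

\medskip
We now prepare the proof of Theorem \ref{main}. Fix a bounded connected set $Z$, either a ball or a finite subgraph, which contains $Y$ and all $Y+e_j$. Let $v_\ga$ be the $\mu$-mean of $v$ over $Y+\ga$. The Sobolev--Poincar\'e inequality on $Z$ gives
\begin{equation}\label{SP}
o_\ga:=\|v-v_\ga\|_{L^q(Z+\ga,\nu)}\leq K\Big(\int_{Z+\ga}w|\nabla v|^2\Big)^{1/2},\qquad\text{so}\qquad\sum_\ga o_\ga^2\leq K\E(v).
\end{equation}
The embedding $H^1(Z)\subset L^2(Z,\nu)$ is compact. So is the embedding into $L^q(Z,\nu)$, except in case (S) with $\theta=1$. By the usual cut-off argument, compactly supported functions are dense in $\D$. We put
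$$m(v)=\min\Big\{\E(v)^{1/2},\ \sup_\ga\|v\|_{L^q(Y+\ga,\nu)}\Big\}.$$

The first lemma says that a sequence which spreads cannot do better than $\Ch$. Its estimate near the bottom of the first Bloch band is of a familiar kind, see \cite{BS}.

\begin{lem}\label{coarse}
For every $\delta>0$ there is $K_\delta$ such that, for all $v\in\D$,
$$\|v\|_q\leq(1+\delta)\,\Ch\,\E(v)^{\theta/2}\|v\|_2^{1-\theta}+K_\delta\,\E(v)^{1/q}\,m(v)^{1-2/q}.$$
\end{lem}

\begin{proof}
Let $v$ have compact support. Take a real Schwartz function $\eta$ with $0\leq\hat\eta\leq1$, $\hat\eta(0)=1$, and $\hat\eta(k)=0$ for $|k|\geq\kappa$, where $\kappa<\pi$ is small. Define
$$U(y)=\frac1{\mu(Y)}\int_X\eta(y-\Phi(x))\,v(x)\,d\mu(x),\qquad \tilde v(k,x)=\sum_\ga e^{-ik\cdot\Phi(x+\ga)}v(x+\ga).$$
The function $\tilde v(k,\cdot)$ is periodic. Write it as $\beta(k)+\chi_k$, where $\chi_k$ has $\mu$-mean zero on $Y$. Then $\hat U=\hat\eta\,\beta$. With $B=[-\pi,\pi]^N$, Parseval's identity gives
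\begin{align*}
\|v\|_2^2&=(2\pi)^{-N}\int_B\int_Y|\tilde v|^2\,d\mu\,dk,\\
\E(v)&=(2\pi)^{-N}\int_B\int_Yw\,|\nabla\tilde v+i\tilde v\,\nabla(k\cdot\Phi)|^2\,dx\,dk .
\end{align*}
The first identity implies $\mu(Y)\|U\|_2^2\leq\|v\|_2^2$. For the second, \eqref{harm} gives
$$\int_Yw\,|\nabla\chi_k+i\beta\nabla(k\cdot\Phi)|^2=\int_Yw|\nabla\chi_k|^2+|\beta|^2\,Ak\cdot k .$$
By Poincar\'e's inequality, the remaining term $\chi_k\nabla(k\cdot\Phi)$ has norm at most $K|k|\,\|\nabla\chi_k\|$ in $L^2(Y,w\,dx)$. Therefore
$$\int A\nabla U\cdot\nabla U\leq(1-K\kappa)^{-2}\E(v).$$
We fix $\kappa$ so small that, by \eqref{hom},
\begin{equation}\label{Ubound}
\nu(Y)^{1/q}\|U\|_q\leq(1+\delta)\,\Ch\,\E(v)^{\theta/2}\|v\|_2^{1-\theta}.
\end{equation}

It remains to compare $U$ with $v$. From now on the constants depend on $\eta$. Poisson's formula gives $\sum_\ga\eta(y-\ga)=1$, so the map $v\mapsto U$ reproduces constants. Also $|v_{\ga+e_j}-v_\ga|\leq Ko_\ga$. Joining lattice points by monotone paths and using the decay of $\eta$, we find for $y\in\ga+[0,1)^N$ that
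$$|U(y)-v_\ga|\leq K\sum_{\ga'}(1+|\ga-\ga'|)^{-N-1}o_{\ga'} .$$
By Young's inequality $\|(v_\ga)\|_{\ell^q}\leq\|U\|_q+K\|o\|_{\ell^q}$. Hence
$$\|v\|_q\leq\nu(Y)^{1/q}\|(v_\ga)\|_{\ell^q}+\|o\|_{\ell^q}\leq\nu(Y)^{1/q}\|U\|_q+K\|o\|_{\ell^q}.$$
Finally $\|o\|_{\ell^2}^2\leq K\E(v)$ and $\|o\|_{\ell^\infty}\leq Km(v)$. Together with \eqref{Ubound} this proves the lemma.
\end{proof}

\begin{lem}\label{strict}
We have $C>\Ch$. In case (S) we also have $\Ch>C_0$.
\end{lem}

\begin{proof}
We start with the second claim. The harmonic coordinates have no more energy than the linear ones, so $\det A\leq\mu(Y)^N|Y|^{-2}$. Since $\theta/N=1/2-1/q$,
$$\Ch\geq C_0\Big(\frac1{|Y|}\int_Y\phi^q\Big)^{1/q}\Big(\frac1{|Y|}\int_Y\phi^2\Big)^{-1/2}.$$
The right-hand side exceeds $C_0$, because $\phi$ is not constant when $V$ is not.

We turn to the first claim. Let $U>0$ be a maximizer of \eqref{hom}. Up to a linear change of variables and a constant factor, it is $(1+|y|^2)^{1-N/2}$ if $\theta=1$ \cite{A,T}. If $\theta<1$, it is the positive, exponentially decaying solution $Q$ of $-\Delta Q+Q=Q^{q-1}$ \cite{W1}; in that case Harnack's inequality and interior estimates bound every derivative of $Q$ by a multiple of $Q$. Write $U_i=\partial_iU$. The functions $U_iU_j$, $U^q$ and, if $\theta<1$, $U^2$ are then smooth, with all derivatives in $L^1$. For any such function $F$ and any locally finite periodic signed measure $\omega$ on $X$, Poisson's formula gives
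\begin{equation}\label{poisson}
\ep^N\int_XF(\ep\Phi)\,d\omega=\int_Y\ep^N\sum_\ga F(\ep\Phi(x)+\ep\ga)\,d\omega(x)=\omega(Y)\int_{\R^N}F+O(\ep^n)
\end{equation}
for every $n$.

Let $\chi$ be a periodic Lipschitz function with $\int_Y\chi\,d\nu=0$. Let $\Psi\in C_c^\infty(\R^N)$ and $t\in\R$, and consider
$$v=U(\ep\Phi)+t\ep^2\chi\,\Psi(\ep\Phi).$$
Summing over repeated indices, we have
$$\nabla v=\ep\,U_i\nabla\Phi^i+t\ep^2\Psi\nabla\chi+t\ep^3\chi\Psi_j\nabla\Phi^j .$$
Put
$$G^{ij}=\int_Y\chi g^{ij}dx,\qquad \bar\chi=\int_Y\chi\,d\mu,\qquad W=\int_Yw|\nabla\chi|^2\int_{\R^N}\Psi^2 ,$$
and let $E=\int A\nabla U\cdot\nabla U$ and $M=\mu(Y)\int U^2$. We apply \eqref{poisson}. In the energy, the term of order $\ep$ vanishes by \eqref{harm}, and we get
\begin{align*}
\ep^{N-2}\E(v)&=E+\ep^2\Big(2t\,G^{ij}\!\int U_i\Psi_j+t^2W\Big)+O(\ep^3),\\
\ep^N\|v\|_2^2&=M+2t\ep^2\,\bar\chi\int U\Psi+O(\ep^4),\\
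\ep^N\|v\|_q^q&=\nu(Y)\int U^q+O(\ep^4).
\end{align*}
The second line is omitted if $\theta=1$. Let $\lambda=(1-\theta)E/(\theta M)$, with $\lambda=0$ if $\theta=1$. The powers of $\ep$ cancel in \eqref{GN}, and so
$$\log\frac{\|v\|_q^2}{\E(v)^\theta\|v\|_2^{2-2\theta}}=\log\Ch^2-\frac{\theta\ep^2}{E}\Big(2t\int\Psi\,\big(-G^{ij}U_{ij}+\lambda\bar\chi U\big)+t^2W\Big)+O(\ep^3).$$
Suppose that $-G^{ij}U_{ij}+\lambda\bar\chi U$ is not identically zero. Then we can choose $\Psi$ and $t$ so that the coefficient of $\ep^2$ is positive, and $C>\Ch$ follows.

A non-zero differential operator with constant coefficients cannot annihilate $\nabla U\in L^2$, as one sees by taking the Fourier transform. So it is enough to find $\chi$ with $G\neq0$ or $\lambda\bar\chi\neq0$. If there is no such $\chi$, then, as measures,
\begin{equation}\label{degenerate}
g^{ij}\,dx=\frac{A^{ij}}{\nu(Y)}\,d\nu,\qquad\text{and}\qquad\frac{\mu}{\mu(Y)}=\frac{\nu}{\nu(Y)}\quad\text{if }\theta<1 .
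\end{equation}
We exclude this in each case.
\begin{itemize}
\item In (D), the measure $\nu$ is atomic and $g^{ij}dx$ is not.
\item In (M), the matrix $g$ has rank at most one, while $A$ has rank $N\geq2$.
\item In (S) with $\theta<1$, the second identity makes $\phi$ constant.
\item In (S) with $\theta=1$ we have $N\geq3$. The first identity says that $A^{-1/2}\Phi$ is a $C^1$ conformal map of $\R^N$, whose squared conformal factor is a multiple of $\phi^{q-2}$. By Liouville's theorem, which holds for $C^1$ maps \cite{H}, it is a M\"obius map. Being finite everywhere, it is a similarity. So $\phi$ is again constant.
\end{itemize}
This proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} We shall also use the following bounds:
\begin{equation}\label{local}
\|v\|_q\leq
\begin{cases}
C_0\,\big(\E(v)+K\|v\|_2^2\big)^{\theta/2}\|v\|_2^{1-\theta}&\text{in (S)},\\
K\,\big(\E(v)+\|v\|_2^2\big)^{\theta/(2N)}\|v\|_2^{1-\theta/N}&\text{in (M)},\\
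K\|v\|_2&\text{in (D)}.
\end{cases}
\end{equation}
The first is the Euclidean inequality for $u=\phi v$. The second is obtained by summing the one-dimensional inequality over the edges. The third is the inclusion $\ell^2\subset\ell^q$.

\medskip
\noindent{\bf The case $\theta<1$}

Let $r(v)=\E(v)/\|v\|_2^2$. By Lemma \ref{coarse}, the quotient in \eqref{GN} is at most
$$(1+\delta)\Ch+K_\delta\,r(v)^{(1-\theta)/2}.$$
By \eqref{local}, its upper limit as $r(v)\to\infty$ is at most $C_0$ in (S), and it is zero in (M) and (D). Hence $C<\infty$. By Lemma \ref{strict}, a maximizing sequence $v_n$ has a subsequence with $r(v_n)\to r\in(0,\infty)$.

Let $\HH$ be the space $\D$ with the equivalent Hilbert norm
$$\|v\|_\HH^2=r^{\theta-1}\big(\theta\,\E(v)+(1-\theta)\,r\,\|v\|_2^2\big).$$
By the arithmetic-geometric mean inequality, $\E(v)^\theta\|v\|_2^{2-2\theta}\leq\|v\|_\HH^2$, with equality when $r(v)=r$. So the inclusion $T:\HH\to L^q(\nu)$ has norm $C$, and $\|v_n\|_q/\|v_n\|_\HH\to C$. By \eqref{SP},
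$$\|v_n\|_q^q\leq K\|v_n\|_\HH^2\,\sup_\ga\|v_n\|_{L^q(Y+\ga,\nu)}^{q-2}.$$
After translating, we may therefore assume that $\|v_n\|_{L^q(Y,\nu)}$ is bounded away from zero. By local compactness, a subsequence converges weakly and $\nu$-a.e. to a non-zero limit. Proposition \ref{FVV}, applied to $v_n/\|v_n\|_\HH$, gives strong convergence. The limit is a maximizer.

\medskip
\noindent{\bf The case $\theta=1$}

Lemma \ref{coarse} gives $C<\infty$, so $\D$ is a Hilbert space. Let $v_n$ be a maximizing sequence.

\smallskip
\noindent{\bf First step}: \emph{some translates of $v_n$ have a non-zero weak limit along a subsequence.}

Suppose not. On a graph, local compactness gives $m(v_n)\to0$. Lemma \ref{coarse} then yields $C\leq\Ch$, against Lemma \ref{strict}.

In case (S) we only get
\begin{equation}\label{vanish}
\sup_\ga\|v_n\|_{L^2(Y+\ga)}\to0 .
\end{equation}
Write $|v_n|=b_n+h_n$ with $b_n=\min\{|v_n|,1\}$. Then $\E(b_n)+\E(h_n)=1$. By \eqref{vanish} we have $m(b_n)\to0$, and Lemma \ref{coarse} gives
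$$\|b_n\|_q\leq\Ch\,\E(b_n)^{1/2}+o(1).$$
For large $n$, the mean of $|v_n|$ on every cell is at most $1$. On each cell, $h_n$ is therefore bounded by the deviation of $|v_n|$ from its mean. By H\"older's inequality, \eqref{SP} and \eqref{vanish},
$$\|h_n\|_2^2\leq K\,\E(v_n)\,\sup_\ga\big|\{|v_n|>1\}\cap(Y+\ga)\big|^{2/N}\to0 .$$
So \eqref{local} gives $\|h_n\|_q\leq C_0\,\E(h_n)^{1/2}+o(1)$.

The sets $\{h_n>0\}$ have bounded measure and $h_n$ is bounded in $L^q$. Hence $h_n\to0$ in $L^s$ for $1\leq s<q$. Since $|v_n|^q\leq b_n^q+h_n^q+K(h_n+h_n^{q-1})$ and $C_0<\Ch$, we obtain
$$C^q\leq\limsup_n\,\Ch^q\big(\E(b_n)^{q/2}+\E(h_n)^{q/2}\big)\leq\Ch^q .$$
This again contradicts Lemma \ref{strict}.

\smallskip
\noindent{\bf Second step}: \emph{strong convergence.}

By local compactness in $L^2$, a further subsequence of these translates converges $\nu$-a.e. Proposition \ref{FVV}, for the inclusion $\D\to L^q(\nu)$, shows that it converges in $\D$. The limit is a maximizer. \hfill$\Box$

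\section{Proof of Corollary \ref{threshold} and Theorem \ref{pthm}}

\noindent{\bf Proof of Corollary \ref{threshold}.} Here $q\theta=2$ and $q(1-\theta)=4/N$. For $\|u\|_2^2=M$, \eqref{GN} gives
$$\tfrac12\E(u)-\tfrac1q\|u\|_q^q\geq\tfrac12\E(u)\big(1-(M/M_*)^{2/N}\big),$$
with equality for the multiples of a maximizer. We have $\E(u)>0$ for $0\neq u\in\D$. By \eqref{poisson}, the normalized functions $U(\ep\Phi)$ have energy tending to zero, so $e(M)\leq0$ for all $M$. All the statements now follow from Theorem \ref{main}. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{pthm}.} Let $S$ be the supremum. Let $S_0$ be the best constant in $\|U\|_q\leq S_0\|\nabla U\|_p$ on $\R^N$, where $\|\nabla U\|_p^p=\sum_j\|\partial_jU\|_p^p$. By \cite{CNV}, $S_0$ is attained by
$$U(y)=\Big(1+\sum_j|y_j|^{p/(p-1)}\Big)^{1-N/p}.$$

\smallskip
\noindent{\bf First step}: $S>S_0$.

For $z\in[0,1]^N$ put $u_z(x)=U(\ep(x+z))$. Then
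$$\int\|Du_z\|_p^p\,dz=\ep^{p-N}\sum_j\int_{\R^N}\Big|\int_0^1\partial_jU(y+s\ep e_j)\,ds\Big|^pdy\leq\ep^{p-N}\big(\|\nabla U\|_p^p-\kappa\ep^2\big)$$
for some $\kappa>0$ and all small $\ep$. This is Jensen's inequality in $s$. The gain $\kappa\ep^2$ comes from a ball on which $U$ is smooth and neither $\partial_1U$ nor $\partial_1^2U$ vanishes.

The function $F(z)=\ep^N\|u_z\|_q^q$ has mean $\|U\|_q^q$. Moreover $\ep^{-1}\nabla F$ is a Riemann sum of $\nabla(U^q)$, which is continuous, is $O(|y|^{-N-1})$ at infinity, and has integral zero. Hence $F=\|U\|_q^q+o(\ep)$ uniformly. Taylor's formula, in which the linear term has mean zero, gives
$$\int\|u_z\|_q^p\,dz=\ep^{p-N}\int F^{p/q}\,dz=\ep^{p-N}\big(\|U\|_q^p+o(\ep^2)\big).$$
Since $\int\|u_z\|_q^p\,dz\leq S^p\int\|Du_z\|_p^p\,dz$, we get $S>S_0$.

\smallskip
\noindent{\bf Second step}: \emph{compactness.}

Let $Iu$ be the multilinear interpolation of $u$. Jensen's inequality gives $\|\nabla Iu\|_p\leq\|Du\|_p$. Also $\|Iu-u(\lfloor\cdot\rfloor)\|_q\leq K\|Du\|_q$. Therefore
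$$\|u\|_q\leq S_0\|Du\|_p+K\|Du\|_p^{p/q}\|Du\|_\infty^{1-p/q}.$$
In particular $S<\infty$. Let $\|Du_n\|_p=1$ and $\|u_n\|_q\to S$. By the first step, $\|u_n\|_\infty$ stays away from zero. After translating and passing to a subsequence, $u_n\to u\neq0$ pointwise. Let $t=\|Du\|_p^p\in(0,1]$. The Br\'ezis--Lieb lemma, applied to both $u_n$ and $Du_n$, gives
$$S^q=\|u\|_q^q+\lim_n\|u_n-u\|_q^q\leq\|u\|_q^q+S^q(1-t)^{q/p}\leq S^q\big(t^{q/p}+(1-t)^{q/p}\big).$$
Hence $t=1$ and $\|u\|_q=S$. \hfill$\Box$

\end{document}
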